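# Capacitated $k$-means in Fixed Dimension: Hard with $k$ Centers, Easy with $(1+\varepsilon)k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fixed dimension, $k$-means and $k$-median both admit polynomial time approximation schemes, which suggests that squaring the distances is only a technical obstacle. We show that this stops being true once the sizes of the clusters are bounded.

We prove that it is NP-hard to approximate capacitated $k$-means in $\mathbb R^3$ within any constant factor less than $3/2$. This holds when all clusters must have the same constant size. It also holds if the algorithm may use $k+k^{1-\eta}$ clusters of at most that size, for any fixed $\eta>0$. So the problem has no PTAS unless P = NP. The quasi-polynomial time scheme stated for it in the literature cannot exist either, unless NP has randomized quasi-polynomial time algorithms.

Slightly more centers remove the hardness completely. For every fixed $d$ and $\varepsilon>0$, we give a deterministic polynomial time algorithm in $\mathbb R^d$ that respects the capacity, uses at most $(1+\varepsilon)k$ centers, and pays no more than the optimal cost for $k$ centers. This yields a PTAS for capacitated facility location with squared distances.

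**Keywords:** $k$-means, Capacitated clustering, Hardness of approximation, Geometric approximation

## 1 Introduction

A clustering algorithm divides a set of points into groups of nearby points. The most common measure of quality is the *$k$-means* objective. For a finite nonempty set $S\subset\mathbb R^d$ with centroid $c(S)$, let
$$cost(S)=\sum_{p\in S}\|p-c(S)\|^2 .$$
The $k$-means problem asks for a partition of $n$ given points into at most $k$ clusters of minimum total cost. In high dimension it is APX-hard [4], and NP-hard to approximate within $1.06$ under randomized reductions [11].

In fixed dimension, the natural point of comparison is *$k$-median*, where the distances are not squared. Arora, Raghavan and Rao [2] gave a PTAS for planar $k$-median in 1998, but their method does not apply to squared distances. Bandyapadhyay and Varadarajan [5] asked whether the squares alone make $k$-means harder. They gave a PTAS for the facility location version, where the number of centers is not constrained, and a $(1+\varepsilon)$-approximation for $k$-means that uses $(1+\varepsilon)k$ centers. From this they argued that the difficulty comes from combining squared distances with an exact bound on the number of centers. Soon afterwards, local search was shown to give a PTAS for $k$-means itself [13, 16]. Near-linear time schemes, with the same bounds for both objectives, are now known [10, 12].

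Many applications, such as districting and load balancing, also limit the sizes of the clusters. This leads to the following problem.

**Capacitated $k$-means.** We are given a set $P$ of $n$ points in $\mathbb R^d$ with rational coordinates, and integers $k$ and $U$. A *clustering* of $X\subseteq P$ is a partition of $X$ into clusters of at most $U$ points each. Its cost is the sum of the costs of its clusters. Let $OPT(X,k)$ be the least cost of a clustering of $X$ with at most $k$ clusters, or $\infty$ if there is none. The goal is to find a clustering that attains $OPT(P,k)$.

The case $U=n$ is ordinary $k$-means. The case $n=kU$, where all clusters have the same size, is called *balanced* $k$-means. In *capacitated sum of squares facility location* there is no bound $k$, and each cluster instead adds a given amount $f$ to the cost. Our subject is the following question.

> Does capacitated $k$-means admit a PTAS in every fixed dimension?

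The answer is no, unless P = NP. The reason is the one proposed in [5]: an approximation scheme exists if we drop the squares, and also if we relax the bound on the number of centers.

**Capacitated Clustering.** Cohen-Addad [9] gave a PTAS for capacitated $k$-median in the plane, and a quasi-polynomial time approximation scheme (QPTAS) in doubling metrics, which include $\mathbb R^d$ for fixed $d$. The same paper states a QPTAS for capacitated $k$-means in doubling metrics; we return to this below. With $(1+\varepsilon)k$ centers, Li [19] obtained a constant factor for capacitated $k$-median in general metrics. Recently, Cheng, Mo and Ding [7] obtained a constant factor with $(1+\varepsilon)k$ centers for capacitated $k$-means in doubling metrics. We know of no earlier hardness of approximation for capacitated $k$-means in fixed dimension.

### 1.1 Our Results and Techniques

Our main result (Theorem 6) is that balanced $k$-means in $\mathbb R^3$ is NP-hard to approximate within $3/2-\varepsilon$. The capacity is a constant that depends only on $\varepsilon$, and the hardness persists if $k^{1-\eta}$ additional centers are allowed. The problem is APX-hard already for $U=3$ (Theorem 7), whereas $U=2$ is a matching problem. Both results also hold if the centers must come from a given list.

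Theorem 6 conflicts with the QPTAS for $k$-means stated in [9]. Together they would put NP in randomized quasi-polynomial time, so we believe that this part of [9] is in error. We have not traced the conflict to a specific line. However, that scheme freezes the clusters of a reference solution near the boundaries of a random dissection, and in our instances frozen clusters block the wires described next. Our result says nothing against the $k$-median theorems of [9].

The reduction uses *wires*. A wire is a segment carrying many closely spaced stacks of $U$ points. A surplus point at one end can be passed to the other end by shifting every cluster along the wire by one point. Since distances are squared, this is far cheaper than any jump between two wires. In $\mathbb R^3$ we can connect wires according to an arbitrary bipartite graph, and clustering becomes a problem about flows modulo $U$ in that graph. We show that this flow problem is hard to approximate, using Feige's set systems [15]. Finely subdivided segments have been used before to prove APX-hardness in $\mathbb R^3$ under squared distances, for range assignment [8] and for the traveling salesman problem [14]. In those problems a connectivity requirement carries information along a segment. Here the capacities carry it.

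Our second result (Theorem 11) is a polynomial time algorithm, for fixed $d$ and $\varepsilon$, that finds a clustering with at most $(1+\varepsilon)k$ clusters and cost at most $OPT(P,k)$. For Euclidean space with freely placed centers, this replaces the constant factor of [7] by $1$, and it extends both theorems of [5] to hard capacities. By Theorem 6, the term $\varepsilon k$ cannot be lowered to $k^{1-\eta}$ when $d\ge3$, unless P = NP.

Following [5, 6], the analysis separates the optimal centers and sends the points whose connections are cut to a few auxiliary centers. With capacities we must also bound the *number* of these points. We show that in an optimal clustering only $O(U)$ long connections start or end in any given ball. This resembles the "lanky" property of greedy spanners found by Le and Than [18]. It lets us split the instance recursively into independent parts, which a dynamic program can find.

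Whether there is a PTAS with exactly $k$ centers in the plane is not settled here. Section 2 proves the hardness results and Section 3 gives the algorithm. Both use the standard identities
$$\sum_{p\in S}\|p-z\|^2=cost(S)+|S|\,\|z-c(S)\|^2,\qquad cost(S)=\frac1{|S|}\sum_{\{p,q\}\subseteq S}\|p-q\|^2. \tag{1}$$
We also use that $\|p-q\|^2\le 2\,cost(S)$ for $p,q\in S$.

## 2 Hardness of Capacitated $k$-means in $\mathbb R^3$

A *$U$-system* consists of $N$ elements, where $U$ divides $N$, and an indexed family of sets of exactly $U$ elements each. An *exact cover* is a subfamily that partitions the elements. We assume that every element lies in some set, since otherwise there is plainly no exact cover. The *edges* of the system are the pairs $e=(v,w)$ such that element $v$ lies in set $w$. Let $E$ be the set of edges.

### 2.1 The Reduction

Fix $\gamma\le 1/10$ such that $1/\gamma$ is an integer. Number the elements, and separately the sets, by distinct integers from $\{1,\dots,m\}$. Let $\theta=\gamma/m$, and let $M$ be the least multiple of $2/\gamma$ that exceeds $16N/(\gamma\theta)^2$.

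The *wire* of an edge $e=(v,w)$ is the segment
$$x_e(z)=\big((1-z)\theta v,\ z\theta w,\ z\big),\qquad 0\le z\le1 .$$
We call $z$ the *height*. Every wire has squared length at most $1+2\gamma^2\le1+\gamma$. The instance $P$ consists of the following points.

1. For each edge $e$ and each $a\in\{1,\dots,M\}$, there are $U$ points at $x_e(a/M)$. They form *site* $a$ of $e$, and they belong to the wire $e$ only.
2. For each element $v$, there is one point at $(\theta v,0,0)$, the common end of the wires of $v$. We regard it as belonging to one of these wires.

Let $k=M|E|+N/U$, so that $|P|=kU$. For now $P$ is a multiset. We make its points distinct in the proof of Theorem 6.

### 2.2 Analysis of the Reduction

We first relate clusterings of $P$ to flows modulo $U$. We then construct systems in which every such flow is expensive.

#### 2.2.1 Flows Modulo $U$

Define $\psi(a)=a(U-a)/U$ for $a\in\{0,\dots,U\}$, and extend $\psi$ to all integers with period $U$. A *flow* assigns an integer $f_e$ to each edge so that, modulo $U$,
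$$\sum_{e\ni v}f_e\equiv1\ \text{ for every element } v,\qquad \sum_{e\ni w}f_e\equiv0\ \text{ for every set } w .$$
Let $\Psi$ be the minimum of $\sum_e\psi(f_e)$ over all flows, or $\infty$ if there is no flow.

**Observation 1.** For all integers $a,b$ we have $\psi(-a)=\psi(a)$ and $\psi(a+b)\le\psi(a)+\psi(b)$. If $|a|\le U/2$, then $\psi(a)\ge|a|/2$.

*Proof.* The first and last statements are immediate. For the second, assume $a,b\in\{0,\dots,U\}$. If $a+b\le U$, then $\psi(a)+\psi(b)-\psi(a+b)=2ab/U\ge0$. Otherwise apply this to $U-a$ and $U-b$. ∎

**Lemma 2.** If the system has an exact cover, then $OPT(P,k)\le(1+\gamma)\psi(1)N/M$.

*Proof.* Call a wire $(v,w)$ *used* if $w$ is in the cover. On an unused wire, each site forms a cluster of cost zero.

Each element $v$ has exactly one used wire. Treat the point of $v$ as site $0$ of that wire. For $a=1,\dots,M$, form a cluster from one point of site $a-1$ and $U-1$ points of site $a$. By (1), each of these $NM$ clusters costs at most $\psi(1)(1+\gamma)/M^2$.

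One point of site $M$ is left over on each used wire. The $U$ used wires of a set in the cover end at the same location, so their leftover points form a cluster of cost zero. All clusters have size $U$, so there are $k$ of them. ∎

**Lemma 3.** $OPT(P,k)\ge\min\{2N,\ (1-2\gamma)\Psi\}/M$.

*Proof.* Consider a clustering with at most $k$ clusters and cost at most $2N/M$. Each cluster has exactly $U$ points, and has diameter at most $\Delta=\sqrt{4N/M}<\gamma\theta/2$.

Suppose that two points of one cluster belong to the wires $(v,w)$ and $(v',w')$, and have heights $z$ and $z'$. We claim that
$$z\le1-\gamma\ \Rightarrow\ v=v',\qquad\qquad z\ge\gamma\ \Rightarrow\ w=w'. \tag{2}$$
Indeed, if $z\le 1-\gamma$ and $v\ne v'$, their first coordinates differ by at least
$$(1-z)\theta|v-v'|-|z-z'|\,\theta v'\ \ge\ \gamma\theta-\Delta\ >\ \Delta ,$$
which is impossible. The second implication follows in the same way from the second coordinates.

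Let $\mathcal C_e$ be the set of clusters that contain a point of wire $e$ with height in $[\gamma,1-\gamma]$. By (2), all points of such a cluster belong to $e$. Hence the sets $\mathcal C_e$ are disjoint.

For a cluster $S$ and an integer $a$, let $n_a(S)$ be the number of points of $S$ with height at most $a/M$. Consider the sum $\sum_{S\in\mathcal C_e}n_a(S)$ for $\gamma M\le a\le(1-\gamma)M$. Within this range, increasing $a$ by one adds a whole site to the sum, that is, exactly $U$ points. So the residue of the sum modulo $U$ does not depend on $a$. Call it $f_e$.

*The values $f_e$ form a flow.* Fix an element $v$, and let $X_v$ consist of the points of height at most $1/2$ on the wires of $v$. Then $|X_v|\equiv1$. By (2), a cluster that meets $X_v$ lies entirely on wires of $v$. If it is not contained in $X_v$, it has a point with height in $(1/2,1/2+\Delta]$, and so it belongs to $\mathcal C_e$ for some $e\ni v$. Thus every cluster outside these sets $\mathcal C_e$ has $0$ or $U$ points in $X_v$, and
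$$1\equiv|X_v|\equiv\sum_{e\ni v}\sum_{S\in\mathcal C_e}n_{M/2}(S)\equiv\sum_{e\ni v}f_e .$$
For a set $w$, apply the same argument to the points of height greater than $1/2$ on the wires of $w$. Their number is divisible by $U$, and a cluster $S\in\mathcal C_e$ with $e\ni w$ contains $U-n_{M/2}(S)$ of them. Hence $\sum_{e\ni w}f_e\equiv0$.

*The clustering pays for this flow.* Two points at heights $a/M$ and $b/M$ have squared distance at least $(a-b)^2/M^2\ge|a-b|/M^2$. Exactly $n_a(S)(U-n_a(S))$ pairs in $S$ have one point at height at most $a/M$ and the other point higher. So (1) gives
$$cost(S)\ge\frac1{M^2}\sum_a\psi(n_a(S)).$$
Sum this over $S\in\mathcal C_e$, keep only the terms with $\gamma M\le a\le(1-\gamma)M$, and use the subadditivity of $\psi$. The clusters of $\mathcal C_e$ then cost at least $(1-2\gamma)\psi(f_e)/M$ in total. Summing over $e$ proves the lemma. ∎

#### 2.2.2 Hard Set Systems

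An instance of *Label Cover* is a simple bipartite graph on $A\cup B$, with alphabets $\Sigma_A,\Sigma_B$ and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge $ab$. A labeling $\sigma$ satisfies $ab$ if $\pi_{ab}(\sigma(a))=\sigma(b)$. We use the following standard consequence of the PCP theorem and parallel repetition [1, 21, 15].

> For every $\xi>0$ there are fixed alphabets and constants $D_A,D_B$ with the following property. For instances where all vertices of $A$ have degree $D_A$ and all vertices of $B$ have degree $D_B$, it is NP-hard to tell whether some labeling satisfies every edge, or every labeling satisfies at most a $\xi$ fraction of the edges.

Call a $U$-system *$\gamma$-poor* if, for every $j$, any $j$ sets cover at most $(1-e^{-jU/N}+\gamma)N$ elements. The next lemma is essentially due to Feige [15]. We include a proof because we need equal set sizes and all values of $j$.

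**Lemma 4.** For every $\gamma\in(0,1)$ there is a constant $U\ge100/\gamma^2$ such that it is NP-hard to distinguish $U$-systems that have an exact cover from $\gamma$-poor ones.

*Proof.* Let $\beta_0=\ln(1/\gamma)$. Choose an integer $t\ge100/\gamma^2$ such that $(1-1/t)^{t\beta}\ge e^{-\beta}-\gamma/3$ for all $\beta\in[0,\beta_0]$. Put $\ell=\lceil 3t\beta_0/\gamma\rceil$ and $\xi=\gamma/(3t^2\ell^2)$, and take an instance of Label Cover for this $\xi$.

The elements are the tuples $(b,a_1,\dots,a_t,h)$, where $b\in B$, each $a_i$ is a neighbor of $b$, and $h$ is a function from $\Sigma_B$ to $\{1,\dots,t\}$. There is one set for each pair $(a,\sigma)\in A\times\Sigma_A$. It contains the elements for which $a$ is a neighbor of $b$ and $a_{h(\pi_{ab}(\sigma))}=a$. Every set has size $U=D_AD_B^{t-1}t^{|\Sigma_B|}\ge t$, and $N=|B|D_B^{t}t^{|\Sigma_B|}=|A|U$.

Suppose that a labeling $\sigma$ satisfies every edge. An element then lies in the set $(a_i,\sigma(a_i))$ with $i=h(\sigma(b))$. So the $|A|$ sets $(a,\sigma(a))$ cover all $|A|U$ elements, and they form an exact cover.

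Now suppose that every labeling satisfies at most a $\xi$ fraction of the edges. Choose any $\beta|A|$ sets. We must show that at least an $e^{-\beta}-\gamma$ fraction of the elements is uncovered, so we may assume $\beta\le\beta_0$. Let $L(a)$ be the set of labels $\sigma$ for which $(a,\sigma)$ is chosen. Take a uniformly random element, and let $\Lambda_i=\pi_{a_ib}(L(a_i))$. The element is covered exactly when $h(\tau)=i$ for some $i$ and some $\tau\in\Lambda_i$.

Each $a_i$ is uniform in $A$, so $\mathbb E|L(a_i)|=\beta$. By Markov's inequality, the probability that some $|L(a_i)|$ exceeds $\ell$ is at most $\gamma/3$.

Let $q$ be the probability that $|L(a_1)|,|L(a_2)|\le\ell$ and $\Lambda_1\cap\Lambda_2\ne\emptyset$. Label each $a$ by a random member of $L(a)$. Independently, label each $b$ by projecting a random member of $L(a')$, for a random neighbor $a'$. Use an arbitrary label when the list is empty. In expectation this satisfies at least a $q/\ell^2$ fraction of the edges, so $q\le\ell^2\xi$. By a union bound, the sets $\Lambda_i$ are pairwise disjoint except with probability at most $\gamma/3+t^2q\le2\gamma/3$.

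When they are disjoint, the element is uncovered with probability at least $(1-1/t)^{\sum_i|L(a_i)|}$ over the choice of $h$. By Jensen's inequality, the uncovered fraction is at least $(1-1/t)^{t\beta}-2\gamma/3\ge e^{-\beta}-\gamma$. ∎

**Lemma 5.** If a $U$-system is $\gamma$-poor and $U\ge100/\gamma^2$, then $\Psi\ge(3/2-3\gamma)N$.

*Proof.* Let $f$ be a flow with $\sum_e\psi(f_e)\le2N$. We may assume $|f_e|\le U/2$ for all $e$. Then $\sum_e|f_e|\le4N$ by Observation 1. Call an element $v$ *heavy* if $\sum_{e\ni v}|f_e|>\sqrt U$. At most $4N/\sqrt U$ elements are heavy.

We choose one edge at each element $v$. If $v$ is not heavy, the congruence at $v$ forces $\sum_{e\ni v}f_e=1$. We then choose an edge with $1\le f_e\le\sqrt U$. It satisfies
$$\psi(f_e)-\psi(f_e-1)=1-\frac{2f_e-1}{U}\ge1-\frac2{\sqrt U}.$$
If $v$ is heavy, we choose any edge at $v$. For that edge the same difference is at least $-\psi(1)\ge-1$.

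Obtain $g$ from $f$ by subtracting one on every chosen edge. Then
$$\sum_e\psi(f_e)\ \ge\ \Big(1-\frac{10}{\sqrt U}\Big)N+\sum_e\psi(g_e)\ \ge\ (1-\gamma)N+\sum_e\psi(g_e). \tag{3}$$

Let $y_wU$ be the number of chosen edges at the set $w$. Then $0\le y_w\le1$ and $\sum_wy_w=N/U$. Since $\sum_{e\ni w}g_e\equiv-y_wU$, Observation 1 gives
$$\sum_e\psi(g_e)\ \ge\ \sum_w\psi(y_wU)\ =\ N-U\sum_wy_w^2. \tag{4}$$

Fix $s\in(0,1)$, and suppose that $\beta N/U$ sets have $y_w>s$. The chosen edges at these sets lead to distinct elements, all covered by these sets. As the system is $\gamma$-poor,
$$U\sum_w\max\{y_w-s,0\}\ \le\ (1-e^{-\beta}+\gamma-s\beta)N\ \le\ (1-s+s\ln s+\gamma)N .$$
The last step maximizes over $\beta$. Now $y^2=2\int_0^1\max\{y-s,0\}\,ds$ for $y\in[0,1]$, and $\int_0^1(1-s+s\ln s)\,ds=1/4$. Hence $U\sum_wy_w^2\le(1/2+2\gamma)N$. Together with (3) and (4), this proves the lemma. ∎

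#### 2.2.3 Inapproximability Bound

**Theorem 6.** For every $\varepsilon>0$ there is a constant $U$ such that the following holds for every fixed $\eta\in(0,1)$. Given a set $P$ of $kU$ distinct points in $\mathbb R^3$ and a number $\lambda>0$, it is NP-hard to distinguish between the cases
$$OPT(P,k)\le\lambda\qquad\text{and}\qquad OPT\big(P,\ k+\lfloor k^{1-\eta}\rfloor\big)>(3/2-\varepsilon)\lambda .$$
The same is true if the centers must be distinct members of a given set of candidates.

*Proof.* Take $\gamma$ sufficiently small in terms of $\varepsilon$. Apply the reduction to a system from Lemma 4, and call the result $(P_0,k_0)$. If the system has an exact cover, then $OPT(P_0,k_0)\le(1+\gamma)N/M$ by Lemma 2. If it is $\gamma$-poor, then Lemmas 3 and 5 give
$$OPT(P_0,k_0)\ge(1-2\gamma)(3/2-3\gamma)N/M .$$

Let $P$ consist of $T=\lceil(k_0/\gamma)^{1/\eta}\rceil$ translates of $P_0$ at mutual distance at least $2T$, and let $k=Tk_0$. The size of $P$ is polynomial, and $k^{1-\eta}\le\gamma T$. In the first case, $OPT(P,k)\le(1+\gamma)TN/M$.

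In the second case, consider a clustering with at most $k+\gamma T$ clusters. A cluster that meets two translates already costs at least $2T^2\ge2TN/M$. If there is no such cluster, then each translate needs at least $k_0$ clusters of its own. So at least $(1-\gamma)T$ translates receive exactly $k_0$ clusters. Either way the cost is at least $(3/2-O(\gamma))TN/M$.

By (1), the square root of the cost of a fixed clustering is a seminorm in the coordinates of the points, and it is bounded by their Euclidean norm. So moving every point by at most $\zeta$ changes it by at most $\zeta\sqrt{|P|}$. With a suitable inverse polynomial $\zeta$, we can make the points distinct while changing both bounds by a factor of $1\pm\gamma$.

Finally, suppose that candidates must be listed. In every translate, take one candidate at each site of each wire, one at each point $x_e((a-1/U)/M)$ for $1\le a\le M$, and one at $(0,\theta w,1)$ for each set $w$. Perturb them in the same way to make them distinct. Every cluster in the proof of Lemma 2 then has its own candidate at its centroid, up to the perturbation. Restricting the centers can only increase costs, so the lower bound still holds. ∎

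The reduction also gives hardness for the smallest nontrivial capacity.

**Theorem 7.** Balanced $k$-means in $\mathbb R^3$ is APX-hard for $U=3$.

*Proof.* Petrank [20] showed that, for some constant $\alpha\in(0,1)$, it is NP-hard to distinguish 3-systems with an exact cover from those where any family of disjoint sets misses at least $\alpha N$ elements.

Take a flow in a system of the second kind, and consider the graph formed by the edges with $f_e\not\equiv0$. This graph contains every element, and each of its edges costs $\psi(1)=\psi(2)$. Consider a component with $q$ elements, $s$ sets and $h$ edges. Adding the congruences shows that $3$ divides $q$. Also $q+s-1\le h\le3s$, which gives $h\ge3(q-1)/2$. So $h\ge5q/4$ if $q\ge6$. The same bound holds if $q=3$ and $s\ge2$, as then $h\ge4$.

Each remaining component is a single set with its three elements, and these sets are disjoint. Therefore $\Psi\ge(1+\alpha/4)\psi(1)N$. Lemmas 2 and 3, with $\gamma$ small, now give a constant gap. Distinct points and candidates are obtained as in Theorem 6. ∎

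## 3 Bi-criteria Approximation Scheme for Capacitated $k$-means

Fix the dimension $d$ and $\varepsilon\in(0,1]$. In this section all constants, including those hidden by $O(\cdot)$, depend only on $d$. Boxes are axis-parallel, and the input points are distinct.

We call a clustering of $X$ *optimal* if it attains $OPT(X,j)$ for some $j$. Its *centers* are the centroids of its clusters. We write $c(p)$ for the center of the cluster that contains $p$.

### 3.1 The Algorithm

Instances with few clusters can be solved exactly. This follows from a well-known separation property [3, 17].

**Observation 8.** Any two clusters of an optimal clustering are strictly separated by a hyperplane. In particular, the centers are distinct, and $OPT(X,j)$ can be computed with $n^{O(j^2)}$ arithmetic operations.

*Proof.* Let $p$ and $q$ lie in different clusters. Exchanging them while the centers stay fixed changes the cost by $2\langle p-q,\,c(p)-c(q)\rangle$. Since $p\ne q$, both centroids move, so updating the centers then strictly lowers the cost. By optimality, the inner product is positive. This gives the separation.

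Halfspaces cut out only $n^{O(1)}$ subsets of $X$, and a choice of one such subset for each pair of clusters determines the clustering. We try all choices. ∎

A *box set* is a set of the form $P\cap Q$, where $Q$ is a box. There are $O(n^{2d})$ box sets. Let $\mu=O(\varepsilon^{-(d+2)})$ be the integer fixed in Section 3.2, and let $L=(2d+1)\mu$. We assume $k\le n$.

**Algorithm 1.**

1. Set $D(\emptyset,j)=0$ for all $j$. For each nonempty box set $X$, in order of increasing size, and each $j\in\{0,\dots,2n\}$, let $D(X,j)$ be the least of the following values:
   - $OPT(X,\min\{j,L\})$;
   - $OPT(X_0,j_0)+D(X_1,j_1)+D(X_2,j_2)$. Here $X_1,X_2\subsetneq X$ range over disjoint box sets, $X_0=X\setminus(X_1\cup X_2)$, $j_0\le L$, and $j_0+j_1+j_2\le j$.
2. Return the clustering that corresponds to $D(P,\lfloor(1+\varepsilon)k\rfloor)$.

Every finite entry $D(X,j)$ is the cost of a clustering of $X$ with at most $j$ clusters, and $D(X,j)$ is nonincreasing in $j$. By Observation 8, the algorithm performs $n^{O(L^2)}$ operations on rationals of polynomial length.

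### 3.2 Analysis of the Algorithm

Let $\delta=1/(d+2)$. The next lemma splits an instance into two boxes and a remainder that needs few clusters. The cost does not increase, and the number of new clusters is sublinear in the size of the smaller side.

**Lemma 9.** There are constants $C,\mu_0$ such that the following holds for every integer $\mu\ge\mu_0$. Suppose that a box set $X$ has an optimal clustering with exactly $k>2d\mu$ clusters. Then there are a partition of $X$ into $X_0,X_1,X_2$, where $X_1,X_2\subsetneq X$ are box sets, and nonnegative integers $k_1,k_2,m_0,m_1,m_2$ with these properties:

1. $k_1+k_2=k$ and $\mu\le k_1\le k_2$;
2. $m_0+m_1+m_2=k$, with $m_0\le2d\mu$, $m_1\le k_1$ and $m_2\le k_2$;
3. for $e_0=\lfloor C\mu^{1-\delta}\rfloor$ and $e_1=\lfloor Ck_1^{1-\delta}\rfloor$,
$$OPT(X_0,m_0+e_0)+OPT(X_1,m_1+e_1)+OPT(X_2,m_2+e_1)\le OPT(X,k).$$

We first derive the guarantee of the algorithm from this lemma. Let $\mu\ge\mu_0$ be the least integer with $\mu^\delta\ge5C/(\varepsilon\delta)$, and define
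$$G(x)=(1+\varepsilon)x-\varepsilon\min\{x,\ \mu^\delta x^{1-\delta}\}.$$
The minimum is a nondecreasing, 1-Lipschitz function of $x$. So for $x,y\ge0$,
$$x\le G(x)\le(1+\varepsilon)x,\qquad G(x)+y\le G(x+y)\le G(x)+2y. \tag{5}$$

**Lemma 10.** $D(X,\lfloor G(k)\rfloor)\le OPT(X,k)$ for every box set $X$ and every $k\le n$.

*Proof.* We use induction on $k$. The claim is immediate if $k\le L$ or $OPT(X,k)=\infty$. If $OPT(X,k)$ is attained with fewer than $k$ clusters, it follows from the induction hypothesis and monotonicity.

Otherwise apply Lemma 9. By the choice of $\mu$ we have $e_0\le\mu$ and $e_1<k_1$. Hence $m_0+e_0\le L$, and $m_i+e_1<k$ for $i=1,2$. By induction and property 3,
$$OPT(X_0,m_0+e_0)+\sum_{i=1,2}D\big(X_i,\lfloor G(m_i+e_1)\rfloor\big)\le OPT(X,k).$$

It remains to check that the three budgets sum to at most $G(k)$. We have $m_0=(k_1-m_1)+(k_2-m_2)$ and $e_0\le e_1$. So by (5) their sum is at most
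$$m_0+G(m_1)+G(m_2)+5e_1\ \le\ G(k_1)+G(k_2)+5e_1 .$$
By concavity, $k^{1-\delta}-k_2^{1-\delta}\le(1-\delta)k_1k_2^{-\delta}\le(1-\delta)k_1^{1-\delta}$. Since $k_1,k_2\ge\mu$, it follows that
$$G(k)-G(k_1)-G(k_2)=\varepsilon\mu^\delta\big(k_1^{1-\delta}+k_2^{1-\delta}-k^{1-\delta}\big)\ge\varepsilon\delta\mu^\delta k_1^{1-\delta}\ge5e_1 .$$
This completes the induction. ∎

Since $G(k)\le(1+\varepsilon)k$, we obtain the following theorem.

**Theorem 11.** For fixed $d$ and $\varepsilon>0$, there is a deterministic polynomial time algorithm for capacitated $k$-means in $\mathbb R^d$ with the following guarantee. On every feasible instance, it returns at most $(1+\varepsilon)k$ clusters, each with at most $U$ points, of total cost at most $OPT(P,k)$.

**Corollary 12.** Capacitated sum of squares facility location admits a PTAS in every fixed dimension.

*Proof.* Run Algorithm 1 for every feasible $k\le n$ and keep the best result. Its total cost is at most $\min_k\{(1+\varepsilon)fk+OPT(P,k)\}$. ∎

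The rest of the section proves Lemma 9. Fix an optimal clustering of $X$.

#### 3.2.1 Long Connections Are Sparse

**Lemma 13.** Let $S$ be a cluster with center $c_0$, and let $T\subseteq X\setminus S$ have exactly $U$ points. For every $z\in\mathbb R^d$,
$$\sum_{p\in T}\Big(\|p-z\|^2+\|c(p)-c_0\|^2-\|p-c(p)\|^2\Big)\ge0 .$$

*Proof.* Make $T$ a new cluster with center $z$. Dissolve $S$ by placing its points in the positions vacated by $T$, according to a uniformly random injection from $S$ to $T$. Keep all other centers fixed. The number of clusters does not grow, and no capacity is exceeded. By (1), the expected cost now paid by the points of $S$ is
$$\frac1U\sum_{p\in T}\sum_{x\in S}\|x-c(p)\|^2=cost(S)+\frac{|S|}U\sum_{p\in T}\|c(p)-c_0\|^2 .$$
As $|S|\le U$, the sum in the lemma is at least the expected change in cost. That change is nonnegative by optimality. ∎

**Lemma 14.** Let $B$ be a ball of radius $\rho>0$. Then $O(U)$ points $p\in X$ satisfy both $\|p-c(p)\|\ge7\rho$ and $\{p,c(p)\}\cap B\ne\emptyset$.

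*Proof.* Place the origin at the center of $B$. Cover $\mathbb R^d$ by $\kappa=O(1)$ cones such that $\langle x,y\rangle\ge\frac34\|x\|\|y\|$ whenever $x$ and $y$ lie in the same cone. For each point $p$ in question, one of $p$ and $c(p)$ lies in $B$, and the other has norm at least $6\rho$. If there are more than $4\kappa U$ such points, then one of two cases holds for some $2U$ of them.

*Case 1: their centers lie in $B$, and the points lie in one cone.* Let $S$ be the cluster of one of them, and let $T$ consist of $U$ of them outside $S$. Let $z$ be a vector of norm $4\rho$ in the cone. Each term in Lemma 13 is at most
$$\big(\|p\|^2-6\rho\|p\|+16\rho^2\big)+4\rho^2-\big(\|p\|^2-2\rho\|p\|\big)=20\rho^2-4\rho\|p\|<0 .$$

*Case 2: the points lie in $B$, and their centers lie in one cone.* Among their clusters, let $S$ be one whose center $c_0$ has the least norm. Let $T$ consist of $U$ of the points outside $S$, and let $z=0$. Each term in Lemma 13 equals
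$$\|c_0\|^2-2\langle c(p),c_0\rangle+2\langle p,c(p)\rangle\ \le\ \|c(p)\|\Big(2\rho-\tfrac12\|c_0\|\Big)<0 .$$

Both cases contradict Lemma 13. ∎

We can now cluster the points of a region independently of all other points. The grid in the proof plays the role of the separator points in [5, 6].

**Lemma 15.** Let $Q$ be a box with sides at most $7$, and let $0<r\le1$. Let $R$ be either a subset of $Q$ or the complement of $Q$. Suppose that $m$ centers are at distance less than $r$ from $R$. Then, for a constant $C_1$,
$$OPT\big(X\cap R,\ m+\lfloor C_1r^{-d}\rfloor\big)\le\sum_{p\in X\cap R}\|p-c(p)\|^2 .$$

*Proof.* The points of $X\cap R$ that are served by these $m$ centers keep their centers. Let $Y$ be the rest of $X\cap R$. Each $p\in Y$ has $\|p-c(p)\|\ge r$. Moreover, $p\in Q$ if $R\subseteq Q$, and $c(p)\in Q$ otherwise. Cover $Q$ by $O(r^{-d})$ balls of radius $r/7$. Lemma 14 then gives $|Y|=O(r^{-d}U)$.

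Let $Z$ consist of the points of the grid $(r/\sqrt d)\,\mathbb Z^d$ within distance $2r$ of $Q$. Then $|Z|=O(r^{-d})$. For $p\in Y$, put $y=p$ if $p\in Q$. Otherwise let $y$ be the point at distance $r$ from $c(p)$ on the segment towards $p$. In both cases $y$ is within distance $r$ of $Q$, and $\|p-y\|\le\|p-c(p)\|-r$. So the grid point nearest to $y$ belongs to $Z$, and is no farther from $p$ than $c(p)$ is. Assign $p$ to that grid point.

Split the points assigned to each grid point into as few clusters of size at most $U$ as possible. This creates at most $|Z|+|Y|/U=O(r^{-d})$ clusters, and no point pays more than before. ∎

#### 3.2.2 Proof of Lemma 9

For each axis $i$, let $a_i$ be the $\mu$-th smallest and $b_i$ the $\mu$-th largest of the $i$-th coordinates of the centers. Let $B=\prod_i[a_i,b_i]$. At most $2d(\mu-1)$ centers lie outside $B$, so $B$ contains at least two centers. They are distinct by Observation 8, so the longest side of $B$ has positive length.

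After scaling, translating and renaming the axes, we may assume that the longest side is $[a_1,b_1]=[0,1]$. After a reflection if necessary, at most $k/2$ centers have first coordinate less than $1/2$.

*Choosing a hyperplane.* Let $\nu(t)$ be the number of centers with first coordinate at most $t$. Starting from $t_0=0$, define
$$\nu_j=\nu(t_j),\qquad t_{j+1}=t_j+2\nu_j^{-1/(d+1)} .$$
Note that $\nu_0\ge\mu$. Let $J$ be the first index with $\nu_{J+1}-\nu_J\le\nu_J^{1-\delta}$. It exists because $\nu$ is bounded.

Every step before $J$ increases $\nu_j$ by more than $\nu_j^{1-\delta}$. So for any $W\ge1$, at most $W^\delta+1\le2W^\delta$ indices $j\le J$ have $W\le\nu_j<2W$. Therefore
$$t_{J+1}\le\sum_{i\ge0}4\,(2^i\mu)^{\delta-1/(d+1)} .$$
The exponent is negative, so $t_{J+1}<1/2$ if $\mu_0$ is large enough.

Put $r=\nu_J^{-1/(d+1)}$ and $\tau=t_J+r$. Let $k_1=\nu(\tau)$ and $k_2=k-k_1$. Then $\mu\le\nu_J\le k_1\le k/2$, which gives property 1. By the choice of $J$, at most $k_1^{1-\delta}$ centers are at distance less than $r$ from the hyperplane $x_1=\tau$.

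*Choosing a box.* Put $r_0=\mu^{-1/(d+1)}$, so that $r\le r_0\le1$. Let $h(x)$ be the $\ell_\infty$ distance from $x$ to $B$. The shells
$$\{x:\ (2i-2)r_0<h(x)<2ir_0\},\qquad i=1,\dots,\lceil1/r_0\rceil,$$
are disjoint and lie outside $B$. Fix an $i$ whose shell contains at most $2d\mu r_0\le2d\mu^{1-\delta}$ centers. Let $Q=\{x:h(x)\le(2i-1)r_0\}$. This is a box with sides at most $7$.

*The three parts.* Define
$$R_0=\mathbb R^d\setminus Q,\qquad R_1=Q\cap\{x_1\le\tau\},\qquad R_2=Q\cap\{x_1>\tau\}.$$
For $s=0,1,2$, let $X_s=X\cap R_s$, and let $m_s$ be the number of centers in $R_s$. Property 2 is immediate, and $X_1$ and $X_2$ are box sets. Neither of them equals $X$, because the centers lie in the convex hull of $X$ and $k_1,k_2>0$.

A center outside $R_0$ at distance less than $r_0$ from $R_0$ lies in the chosen shell. For $s=1,2$, a center outside $R_s$ at distance less than $r$ from $R_s$ either lies in that shell, or is at distance less than $r$ from the hyperplane.

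Apply Lemma 15 to $R_0$ with $r_0$, and to $R_1$ and $R_2$ with $r$. We have $r_0^{-d}\le\mu^{1-\delta}$ and $r^{-d}\le k_1^{1-\delta}$. So with $C=C_1+2d+1$, the three clusterings have at most $m_0+e_0$, $m_1+e_1$ and $m_2+e_1$ clusters. Their total cost is at most $\sum_{p\in X}\|p-c(p)\|^2=OPT(X,k)$. This is property 3. ∎
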